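\documentclass[aps,amssymb,amsmath,pra]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}{\dagger}
\begin{document}
\title{Quantum walks whose strict causal cone converges to the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard Dirac quantum walk in $d$ dimensions transmits signals $\sqrt d$ times faster than its own light. We show that this mismatch can be made arbitrarily small while keeping exact unitarity, translation invariance and a coin of fixed size. One step reproduces $n$ lattice units of Dirac evolution, with any mass and with error $\epsilon$ on a fixed part of the Brillouin zone, using hops no longer than $n+O(\ln(n/\epsilon))$. For small $\epsilon\le1/n$, and masses in the continuum regime, we prove that an excess length of order $\ln(1/\epsilon)$ is also necessary, whatever the coin. The walk decouples exactly into a discrete Klein-Gordon equation. The construction extends to smooth external fields, where it converges to all orders in the lattice spacing. Additional coin states are needed, at least for shift-coin walks: with two states, signals outrun light by a factor of at least $4/\pi$ in the plane and $3/2$ in space, and both constants are sharp.
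\end{abstract}

\maketitle

\section{Introduction}

A discrete-time quantum walk moves a particle with an internal state, the coin, on a lattice by repeating a unitary step of finite range \cite{ADZ93,Mey96}. Such walks are used in quantum algorithms and in quantum simulation. They also serve as models of discrete spacetime, because they conserve information exactly and have a strict speed limit.

Their connection with relativistic quantum mechanics begins with Feynman's checkerboard \cite{FH65} and with the lattice models of Refs.~\cite{SB93,Bia94,Mey96}, and was developed in the one-dimensional continuum limit in Ref.~\cite{Str06}. Chandrashekar, Banerjee and Srikanth \cite{CBS10} compared the decoupled and coupled equations of the one-dimensional walk with the Klein-Gordon and massless Dirac equations. They discussed its causal structure through the Lieb-Robinson bound \cite{LR72}, introduced a two-state walk in the plane, and suggested that relativistic causal structure comes from conservation of information. Later, Arrighi, Nesme and Forets proved first-order convergence to the massive Dirac equation in every dimension \cite{ANF14}. The Weyl equation was derived from general assumptions on the walk \cite{DP14,FS14}, and faster convergence was studied in Ref.~\cite{Far17}. Recent work treats fermion doubling \cite{GS26} and the mass gap \cite{KH26}.

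In more than one dimension these models recover the relativistic wave equation, but their causal structure is not the relativistic one. The standard walk shifts along each axis in turn. Its causal region is a cube, whose corners move $\sqrt d$ times faster than light however fine the lattice is. Fritz showed that the velocities available on a periodic graph form a polytope and never a ball \cite{Fri13}. Cedzich, Joye, Werner and Werner \cite{CJWW24} gave a walk with a spherical region of group velocities and proved that the probability outside such a region is exponentially small. That probability is still nonzero. Approximations of local dynamics by strictly local unitaries are also known \cite{HHKL,RWW}, but they break translation invariance or are one-dimensional, and they do not aim at the sharp speed.

The purpose of this article is to close the gap between the two cones. We construct walks, with a coin whose size depends only on the dimension and the number of spinor components, for which the ratio of the strict signal speed to the speed of light tends to one. We also find the optimal order of the excess. We know of no earlier walk in $d\ge2$ with a fixed coin for which this ratio tends to one. The difficulty lies in exact unitarity: truncating a propagator destroys it, and it must be restored without lengthening the hops or adding ever more coin states.

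In Sec.~\ref{ct} we recall the continuous-time evolution. In Sec.~\ref{dt} we state the main theorem and construct the walk. Section~\ref{rel} gives its Klein-Gordon form (Sec.~\ref{kg}), its Dirac form (Sec.~\ref{dirac}) and its continuum limit in external fields (Sec.~\ref{ext}). In Sec.~\ref{lr} we prove the matching lower bound. Two-state walks are treated in Sec.~\ref{two}, and we conclude in Sec.~\ref{conc}. The longer estimates are in the appendices.

\section{Continuous-time evolution}
\label{ct}

We take $d\ge2$ and set $\hbar$, the speed of light and, until Sec.~\ref{ext}, the lattice spacing equal to one. The letter $C$ denotes constants that depend only on $d$, and $K$ denotes absolute constants. Both may change from line to line.

Consider a Hamiltonian on $L^2(\mathbb R^d)\otimes\mathbb C^r$ of the form
\be
\label{H}
H(k)=A\cdot k+V,\qquad \|A\cdot\xi\|\le|\xi|\quad(\xi\in\mathbb R^d),
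\ee
where $A_1,\dots,A_d,V$ are Hermitian $r\times r$ matrices. This includes Maxwell's equations and the symmetric first-order form of the Klein-Gordon equation. The Dirac case is
\be
\label{HD}
H(k)=\alpha\cdot k+\mu\beta,\qquad H(k)^2=\omega(k)^2=k^2+\mu^2,
\ee
where the $\alpha_i$ and $\beta$ are anticommuting Hermitian involutions. The Weyl equation is included by omitting $\beta$.

The Hermitian part of $-iH(k+i\xi)$ is $A\cdot\xi$, so
\be
\label{type}
\|e^{-itH(k+i\xi)}\|\le e^{|t||\xi|}.
\ee
By the Paley-Wiener theorem, the kernel of $e^{-itH}$ is supported in the ball $|x|\le|t|$. This round cone is what the walk should reproduce.

\section{Discrete-time quantum walk in $d$ dimensions}
\label{dt}

\subsection{Range and signal speed}

Let $e_x$ be the translation by $x\in\Z^d$. We consider bounded operators on $\ell^2(\Z^d)\otimes\mathbb C^N$ given by finite sums
\be
f=\sum_x e_xf_x,
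\ee
where each $f_x$ acts on the coin alone, possibly in a site-dependent way. The $x$ with $f_x\ne0$ are the {\it hops} of $f$, and the largest Euclidean length of a hop is its {\it range}. If the $f_x$ do not depend on the site, $f$ is {\it homogeneous} and is identified with the trigonometric polynomial $f(k)=\sum_xf_xe^{-ik\cdot x}$. A {\it walk} is a unitary operator of finite range. If a walk of range $R$ represents a time $n$, no signal travels faster than $R/n$.

\begin{theorem}
\label{main}
For every $d$ and $r$ there is a coin dimension $N\le K^dr$ with the following property. For every Hamiltonian (\ref{H}), every real $n\ge2$ and every $0<\epsilon<1$, there are a homogeneous $N$-state walk $U$ and a constant isometry $J:\mathbb C^r\to\mathbb C^N$ such that
\be
\label{acc}
\|U(k)J-Je^{-inH(k)}\|\le\epsilon\qquad\text{for all }k\in[-\pi/2,\pi/2]^d,
\ee
and the range of $U$ satisfies
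\be
\label{range}
R\le n+C\ln(n/\epsilon).
\ee
\end{theorem}

For comparison, $n$ steps of the standard walk have range $n\sqrt d$. In the Dirac case with minimal spinors, our coin consists of $O(d)$ qubits, the same order as the spinor itself.

\subsection{Restoring reversibility without enlarging the range}

A contraction $F$ becomes part of an isometry when $1-F^\dg F$ is written as a sum of squares, each square costing one block of coin states. This step is familiar from wavelet theory \cite{CPSS}. In one dimension the Fejér-Riesz theorem supplies a single square of the right degree. In several variables, squares of the right degree need not exist \cite{Rud63}. Dritschel's theorem \cite{Dri04} provides squares for strictly positive polynomials, but without the control of degree and number that we need. The following lemma gives both near a constant.

\begin{lemma}
\label{sos}
Let $L=20\sqrt d$. There is an integer $M\le K^d$ such that, for every $\rho\ge L$ and every Hermitian $Z$ of range at most $2\rho$, there are a number $\eta$ and operators $G_1,\dots,G_M$ of range at most $\rho+L$ with
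\be
\sum_{j=1}^MG_j^\dg G_j=\eta+Z,\qquad 0\le\eta\le\rho^{C}\|Z\|.
\ee
If $Z$ is homogeneous, so are the $G_j$.
\end{lemma}

The proof is in Appendices~\ref{appA} and~\ref{appB}. The factor $\rho^C$ is only polynomial, and this is why the excess in Eq.~(\ref{range}) is logarithmic.

\subsection{Construction of the walk}
\label{con}

We first put half a step, $E(k)=e^{-inH(k)/2}$, on the lattice. Let $m\ge1$ be an integer and $\delta=2^{-m}$. Appendix~\ref{appC} gives an integrable window $\phi(k)=\prod_i\phi_1(k_i)\ge0$ whose Fourier transform is supported in $[-20m,20m]^d$. Its periodization
\be
w(k)=\sum_{l\in\Z^d}\phi(k+2\pi l)=\prod_iP(k_i),\qquad 0\le P\le1,
\ee
satisfies
\be
\label{win}
w-\phi\le d\delta\ \text{ on }[-\pi,\pi]^d,\qquad \phi\ge1-d\delta\ \text{ on }[-\pi/2,\pi/2]^d.
\ee
Define
\be
F(k)=\sum_{l\in\Z^d}\phi(k+2\pi l)E(k+2\pi l),\qquad \rho=\frac n2+20m\sqrt d+L.
\ee
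The Fourier coefficients of $F$ are the lattice samples of the Fourier transform of $\phi E$. By Sec.~\ref{ct}, $F$ is therefore a trigonometric polynomial of range at most $\rho$. Equation~(\ref{win}) gives $\|F\|\le w\le1$ and
\be
\label{Fest}
\|F-wE\|\le2d\delta\ \text{ on }[-\pi,\pi]^d,\qquad\|F-E\|\le2d\delta\ \text{ on }[-\pi/2,\pi/2]^d.
\ee
Hence
\be
Z=w^2-\tfrac12\left(FF^\dg+F^\dg F\right)
\ee
has range at most $2\rho$ and norm at most $4d\delta$. Let $\eta$ and $G_j$ be given by Lemma~\ref{sos}.

The polynomial $P$ has degree at most $20m$. By the Fejér-Riesz theorem, $1-P^2=|g|^2$ for some $g$ with frequencies in $[-20m,20m]$. The functions $g_i(k)=g(k_i)\prod_{i'<i}P(k_{i'})$ have range at most $\rho$, and a telescoping sum gives $\sum_i|g_i|^2=1-w^2$. Now stack $r\times r$ blocks into the column
\be
\label{Y}
Y=\frac1{\sqrt{1+\eta}}\left(\frac{F^\dg}{\sqrt2};\,-\frac{F}{\sqrt2};\,g_1;\dots;g_d;\,G_1;\dots;G_M\right).
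\ee
It is an exact isometry, because
\be
(1+\eta)Y^\dg Y=(w^2-Z)+(1-w^2)+(\eta+Z)=1+\eta.
\ee
Let $B$ be the constant coin that exchanges the first two blocks and acts as $-1$ on the others. Following Szegedy's idea of multiplying two reflections \cite{Sze04}, we define
\be
\label{U}
U=B\Omega,\qquad\Omega=1-2YY^\dg.
\ee
This is a homogeneous walk with $(2+d+M)r$ coin states and range
\be
R\le2(\rho+L)=n+40m\sqrt d+4L.
\ee
We take $J$ to be the inclusion of the first block.

To estimate the error, compare $Y$ with the isometry $Y_0=(E^\dg;-E;0;\dots;0)/\sqrt2$. Multiplication gives
\be
B(1-2Y_0Y_0^\dg)=e^{-inH}\oplus e^{inH}\oplus(-1).
\ee
On $[-\pi/2,\pi/2]^d$, Eq.~(\ref{Fest}) implies
\be
\label{YY0}
\|Y-Y_0\|^2\le2\|1-Y_0^\dg Y\|\le\eta+4d\delta\le8d\rho^C2^{-m}.
\ee
Since $\rho\le Cnm$, the choice $m=\lceil C\ln(n/\epsilon)\rceil$ with $C$ large enough makes
\be
\label{small}
\eta+4d\delta\le\epsilon^2/16.
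\ee
The left side of Eq.~(\ref{acc}) is at most $4\|Y-Y_0\|\le\epsilon$. This proves Theorem~\ref{main}.

\section{Relativistic features of the walk}
\label{rel}

\subsection{Decoupled equation in Klein-Gordon form}
\label{kg}

In the Dirac case (\ref{HD}) we have $F=f-i\Gamma$, where $f(k)$ is a real scalar and $\Gamma(k)$ is a real combination of the $\alpha_i$ and $\beta$. Thus $\Gamma^2$ and $Z=w^2-f^2-\Gamma^2$ are scalars. We apply Lemma~\ref{sos} with $r=1$, so that the $G_j$ are scalars too. We also split each $g_i(k)$ and $G_j(k)$ into its real and imaginary parts. This at most doubles $N$ and changes none of the estimates.

Equation~(\ref{Y}) now gives
\be
Y^\dg BY=-\Lambda,\qquad\Lambda(k)=1-\frac{2\Gamma(k)^2}{1+\eta},
\ee
where $\Lambda$ is a real scalar trigonometric polynomial. From $UY=-BY$ and $U^{-1}Y=\Omega BY=BY+2\Lambda Y$ we obtain $(U+U^{-1})Y=2\Lambda Y$. Since $B$ commutes with $U+U^{-1}$, the same relation holds with $BY$ in place of $Y$. On the orthogonal complement of the images of $Y$ and $BY$ we have $U=B=U^{-1}$. Therefore
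\be
(U+U^{-1}-2\Lambda)(U-U^{-1})=0.
\ee
Every state thus splits into a part that does not move and a part each of whose components obeys
\be
\label{KG}
\Psi(t+1)+\Psi(t-1)=2\Lambda\Psi(t)
\ee
exactly. The decoupled equation of Ref.~\cite{CBS10} is the one-dimensional case $\Lambda=\cos\theta\cos k$. Here $Y_0^\dg BY_0=-\cos n\omega$, so Eqs.~(\ref{YY0}) and (\ref{small}) give
\be
\left|\Lambda(k)-\cos\left(n\sqrt{k^2+\mu^2}\right)\right|\le\epsilon/2\qquad\text{on }[-\pi/2,\pi/2]^d.
\ee
With $\cos n\omega$ in place of $\Lambda$, Eq.~(\ref{KG}) is the identity satisfied by continuum Klein-Gordon solutions at times $n$ apart.

\subsection{Walk in Dirac form}
\label{dirac}

The speed of light of a walk is usually read from its behavior at small $k$. We say that a homogeneous walk has a {\it Dirac point of slope $c>0$} if the eigenspace of $U(0)$ with eigenvalue $1$ is the image of an isometry $J$ and
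\be
\label{DP}
J^\dg U(k)J=1-ic\,\alpha\cdot k+O(k^2).
\ee
The standard walk $\prod_ie^{-ik_i\alpha_i}$ has $R/c=\sqrt d$.

\begin{theorem}
\label{point}
For every $n\ge2$ there is a homogeneous walk, with a coin dimension $N\le K^dr$ independent of $n$, that has a Dirac point of slope $c\in[n-1,n]$ and range $R\le c+C\ln n$.
\end{theorem}

To prove this, take the construction of Sec.~\ref{kg} with $\mu=0$ and $\epsilon=1/n$, and put
\be
U'(k)=(2JJ^\dg-1)\,\Omega(0)\Omega(k).
\ee
This walk has the same range as $U$, and $U'(0)=2JJ^\dg-1$.

The window is invariant under permutations and sign changes of the coordinates. Hence $F(0)=f_0$ and $\partial_iF(0)=-if_1\alpha_i$, with real numbers $f_0$ and $f_1$ independent of $i$. By Appendix~\ref{appC}, $\nabla\phi$ vanishes on $2\pi\Z^d$. Together with $\|\partial_iE\|\le n/2$ and Eq.~(\ref{win}), this places both $f_0$ and $2f_1/n$ in $[1-2d\delta,1]$.

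At $k=0$ the first two blocks contribute zero to $Y^\dg\partial_iY$, and the others contribute a real scalar. As $Y^\dg\partial_iY$ is anti-Hermitian, it vanishes. It follows that, at $k=0$,
\be
\Omega\,\partial_i\Omega=-2\left[(\partial_iY)Y^\dg-Y\partial_iY^\dg\right],\qquad J^\dg\partial_iU'J=-i\,\frac{2f_0f_1}{1+\eta}\,\alpha_i.
\ee
So Eq.~(\ref{DP}) holds with $c=2f_0f_1/(1+\eta)$. By Eq.~(\ref{small}), $n\ge c\ge n(1-4d\delta-\eta)\ge n-1$, as required.

\subsection{Continuum limit in external fields}
\label{ext}

Lemma~\ref{sos} does not require homogeneity, so the construction survives coupling to electromagnetic, Yang-Mills or scalar backgrounds. Consider
\be
\label{pde}
i\partial_t\psi=\left[-iA\cdot\nabla+V(x,t)\right]\psi,\qquad0\le t\le T,
\ee
with $A$ as in Eq.~(\ref{H}), and with $V$ Hermitian, smooth and bounded together with all its derivatives. We use the lattice $a\Z^d$, $a\le1/4$, and the time step $\tau=\sqrt a$. As in Ref.~\cite{ANF14}, lattice states are identified with their band-limited interpolants. Let $\Pi_b$ be the projection onto the momenta in $[-b\pi/a,b\pi/a]^d$.

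\begin{theorem}
\label{limit}
There are walks $U_1,U_2,\dots$ on $a\Z^d$, with a coin dimension $N\le K^dr$ independent of $a$ and with hops no longer than $(1+Ca^{1/4})\tau$, such that for every $s>0$, every solution of Eq.~(\ref{pde}) with $\psi(0)\in H^s$, and $j\tau\le T$,
\be
\|U_j\cdots U_1J\Pi_{0.1}\psi(0)-J\psi(j\tau)\|\le C_{s,T,V}\,a^s\|\psi(0)\|_{H^s}.
\ee
If $V$ is constant, all the $U_j$ are one homogeneous walk.
\end{theorem}

The proof is in Appendix~\ref{appD}. A single family of walks thus converges to all orders, while its strict signal speed tends to the speed of light.

\section{Lieb-Robinson bounds and the optimal range}
\label{lr}

A Lieb-Robinson bound allows exponentially small tails outside a cone. For the walk of Theorem~\ref{main} there are no tails:
\be
\langle x|U^t|y\rangle=0\qquad\text{if }|x-y|>\left[1+\frac{C\ln(n/\epsilon)}{n}\right]nt.
\ee
In the free-fermion automaton obtained by second quantization, field operators therefore anticommute exactly outside this cone.

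Some excess is unavoidable. Suppose that Eq.~(\ref{DP}) holds, and take unit vectors $\xi$ and $\chi$ with $(\alpha\cdot\xi)\chi=\chi$. The function $u(\kappa)=\langle J\chi|U(\kappa\xi)|J\chi\rangle$ is bounded by $1$, with $u(0)=1$ and $u'(0)=-ic$. Its frequencies lie between the least and greatest values $h_\mp$ of $\xi\cdot x$ over the hops. Bernstein's inequality \cite{Boa54}, applied to $e^{i(h_++h_-)\kappa/2}u(\kappa)$, gives $c\le h_+$. So the convex hull of the hops contains the ball of radius $c$. This hull is a lattice polytope, as in Ref.~\cite{Fri13}. Hence $R>c$, and $R/c\to1$ forces $R\to\infty$. The next result shows that the logarithm in Eq.~(\ref{range}) is also forced.

\begin{theorem}
\label{lower}
Let $H$ be the Dirac Hamiltonian (\ref{HD}), with $n\ge27$ and $\mu^2\le1/n$. Every homogeneous walk that satisfies Eq.~(\ref{acc}) with $\epsilon<1$, whatever its coin dimension, has
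\be
\max(R,n)\ge n+\tfrac1{10}\ln(1/\epsilon)-7.
\ee
Consequently, for $\epsilon\le\min(1/n,e^{-140})$, the least possible range is $n+\Theta(\ln(1/\epsilon))$.
\end{theorem}

For a physical mass $m_0$ we have $\mu^2n=m_0^2a\tau$. The condition on $\mu$ therefore holds in any continuum limit.

For the proof, put $R'=\max(R,n)$, fix $\kappa\in[0,\pi/2]$, and let $\nu=\kappa^2+\mu^2$. Define
\be
u(z)=\frac1r\,{\rm Tr}\,J^\dg U(z,\kappa,0,\dots,0)J,\qquad \Phi(z)=e^{iR'z}\left[u(z)-\cos\left(n\sqrt{z^2+\nu}\right)\right].
\ee
The cosine is the normalized trace of $e^{-inH}$. By Eq.~(\ref{type}), the entire function $\Phi$ is bounded in the upper half-plane. It has modulus at most $2$ on the real line and at most $\epsilon$ on $[-\pi/2,\pi/2]$. The harmonic measure of this interval at $\pm\pi+i$ is
\be
\frac{\arctan(3\pi/2)-\arctan(\pi/2)}{\pi}>\frac1{10}.
\ee
The Poisson inequality for $\ln|\Phi|$ gives $|\Phi(\pm\pi+i)|\le2\epsilon^{1/10}$.

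By periodicity, $u$ takes the same value at these two points, whereas the cosine takes complex conjugate values. With $\zeta(\nu)=\sqrt{(\pi+i)^2+\nu}$ we obtain
\be
\label{sinsinh}
|\sin(n\,{\rm Re}\,\zeta)|\,\sinh(n\,{\rm Im}\,\zeta)=|{\rm Im}\cos n\zeta|\le2e^{R'}\epsilon^{1/10}.
\ee
For $0\le\nu\le1$ we have $\pi^2+1\le|\zeta|^2\le\pi^2+2$ and ${\rm Re}\,\zeta\ge\pi$. Thus $d\zeta/d\nu=1/(2\zeta)$ has real part at least $1/8$ and modulus at most $1/6$. As $\kappa^2$ runs through $[0,8\pi/n]$, $\nu$ stays below $27/n\le1$ and $n\,{\rm Re}\,\zeta$ increases by at least $\pi$. We can therefore choose $\kappa$ so that the sine in Eq.~(\ref{sinsinh}) is $\pm1$. Since $n\,{\rm Im}\,\zeta\ge n-5$, the left side is then at least $e^{n-5}/3$. Taking logarithms proves the bound, and Theorem~\ref{main} supplies the matching upper bound.

\section{Two-state quantum walks in two and three dimensions}
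\label{two}

The planar walk of Ref.~\cite{CBS10} and the Weyl walk of Ref.~\cite{Bia94} are two-state {\it shift-coin} walks. By this we mean finite products of constant coins and conditional shifts ${\rm diag}(e_x,e_y)$. One might hope to round the cone by using many shifts in many directions. This works only up to a fixed factor. Write $R(U)$ for the range, and let $v(U)=\lim_tR(U^t)/t\le R(U)$ be the long-time signal speed.

\begin{theorem}
\label{barrier}
Among two-state shift-coin walks with a Dirac point of slope $c$, the infimum of $v(U)/c$ is $4/\pi$ for $d=2$ and $3/2$ for $d=3$. The same holds for $R(U)/c$.
\end{theorem}

Here $U(0)=1$. Moving all the coins to one side gives
\be
\label{word}
U(k)=e^{-ik\cdot x_0}\prod_je^{-i(k\cdot v_j)\,s_j\cdot\sigma},
\ee
with $v_j\in\mathbb R^d$, unit axes $s_j\in\mathbb R^3$ and Pauli matrices $\sigma$. Equation~(\ref{DP}) forces $x_0=0$ and $\sum_j(v_j)_i\,s_j\cdot\sigma=c\alpha_i$.

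We merge adjacent factors with parallel or antiparallel axes and delete factors with $v_j=0$. We also merge the last factor with the first when possible, by a conjugation. These operations change neither the sum just displayed nor $v(U)$. In the end, cyclically adjacent axes are not collinear. At least two factors remain, because the $\alpha_i$ are independent. Multiplying the sum by $\alpha_i$, taking the trace and summing over $i$ gives
\be
\label{cd}
cd\le\sum_j|v_j|.
\ee

Each factor equals $e^{-ik\cdot v_j}P_j^++e^{ik\cdot v_j}P_j^-$, where $P_j^\pm=(1\pm s_j\cdot\sigma)/2$. Take a unit vector $\xi$ orthogonal to no $v_j$. In the expansion of $U^t$, exactly one term maximizes $\xi\cdot x$. Its coefficient is a product of rank-one projections in which no two neighbors are orthogonal, so it is nonzero. Hence $v(U)\ge\sum_j|\xi\cdot v_j|$. The mean of $|\xi_1|$ over the unit sphere is $\gamma_2=2/\pi$ or $\gamma_3=1/2$. Averaging over $\xi$ and using Eq.~(\ref{cd}), we get $v(U)\ge d\gamma_dc$, which is the lower bound.

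For sharpness, let the $v_j$ in Eq.~(\ref{word}) run over all nonzero lattice vectors in a large ball, with $s_j\cdot\sigma=\alpha\cdot v_j/|v_j|$. Cubic symmetry gives a Dirac point of slope $c=\sum_j|v_j|/d$. Comparison of the sums with integrals gives
\be
R(U)\le\max_{|\xi|=1}\sum_j|\xi\cdot v_j|=\left[\gamma_d+o(1)\right]\sum_j|v_j|.
\ee
So the bound is approached as the ball grows.

\section{Conclusion}
\label{conc}

We have shown that exact conservation of information on a lattice, with a fixed finite coin, is compatible with a strict causal cone arbitrarily close to the light cone. The optimal excess range is logarithmic in the error. The walks decouple into an exact Klein-Gordon recursion and converge to the Dirac equation to all orders, also in external fields. Two-state shift-coin walks cannot approach the light cone.

The construction has limits. The constant $K$ is large and has not been optimized, so in three dimensions the coin has far more than four states. The walk (\ref{U}) carries a time-reversed copy of the particle, and we make no claim about fermion doubling. In an external field the hops are strictly local, but we have not shown that their amplitudes depend locally on the prescribed field. The smallest coin for which $R/c\to1$ remains unknown. In particular, Theorem~\ref{barrier} does not cover two-state walks that are not of shift-coin form.

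\appendix

\section{Writing an operator as a bounded number of products}
\label{appA}

Put $\|f\|_1=\sum_x\|f_x\|$. This norm is submultiplicative and invariant under adjoints. For range at most $2\rho$ it satisfies $\|f\|\le\|f\|_1\le(4\rho+1)^d\|f\|$. Let $\bar\rho=\rho+L\le2\rho$, $\ell=\lfloor\rho/\sqrt d\rfloor$ and $Q=\{0,\dots,\ell\}^d$.

\begin{lemma}
\label{div}
Let $\rho\ge L$. Every $Z$ of range at most $2\rho$ is a sum of at most $K^d$ products $p_jq_j$, where each $p_j$ and each $q_j$ has range at most $\bar\rho$ and has all its hops in one translate of $Q$, and
\be
\sum_j\|p_j\|_1\|q_j\|_1\le\rho^C\|Z\|.
\ee
The $p_j$ are homogeneous scalars. The $q_j$ are homogeneous if $Z$ is.
\end{lemma}

We build the $p_j$ from a net for a hyperbolic metric on the ball. The use of such nets is borrowed from the atomic decompositions of Coifman and Rochberg \cite{CR80}. A related factorization problem for the disc, with different norms and no limit on the number of terms, is studied in Ref.~\cite{BP22}.

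{\it The metric.} Let $D(x)=\bar\rho^2-|x|^2$. The parallelogram law reads
\be
\label{par}
D\left(\frac{x+y}2\right)=\frac{D(x)+D(y)}2+\frac{|x-y|^2}4.
\ee
Map $x$, with $|x|<\bar\rho$, to the point $(x/\sqrt2,\sqrt{D(x)})$ of the upper half-space model of $(d+1)$-dimensional hyperbolic space. Let $\Delta(x,y)$ be the distance between the images. The usual distance formula and Eq.~(\ref{par}) give
\be
\label{cosh}
\cosh\Delta(x,y)=1+\frac{\frac12|x-y|^2+\left(\sqrt{D(x)}-\sqrt{D(y)}\right)^2}{2\sqrt{D(x)D(y)}}=\frac{D\left(\frac{x+y}2\right)}{\sqrt{D(x)D(y)}}.
\ee
In particular,
\be
\label{facts}
e^{-2\Delta}\le\frac{D(x)}{D(y)}\le e^{2\Delta},\qquad|x-y|^2\le4(\cosh\Delta-1)\sqrt{D(x)D(y)}.
\ee
Note that $|x|\le\rho$ exactly when $D(x)\ge D_*:=\bar\rho^2-\rho^2$, and that $D_*\ge L\bar\rho$.

{\it The net.} Choose a maximal set of lattice points in $|x|\le\rho$ with mutual distances $\Delta\ge1/20$, and call its points {\it anchors}. The hyperbolic balls of radius $1/40$ about them are disjoint. A ball of radius $t$ has volume proportional to $\int_0^t\sinh^ds\,ds$. So at most $K_1^de^{dt}$ anchors lie within distance $t$ of any point, where $K_1$ is absolute. A greedy coloring with at most $(K_1e^4)^d$ colors then makes anchors of equal color at least $4$ apart.

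{\it Splitting a hop.} Let $z\in\Z^d$ with $|z|\le2\rho$, and put $y=z/2$. Rounding the coordinates of $y$ toward zero gives a lattice point $y'$ with $|y'|\le\rho$, $|y-y'|\le\sqrt d/2$ and $|D(y)-D(y')|\le\bar\rho\sqrt d$. By Eq.~(\ref{cosh}),
\be
\cosh\Delta(y,y')-1\le\frac d{16L\bar\rho}+\frac d{8L^2}\le\frac d{4L^2},
\ee
so $\Delta(y,y')\le1/20$. We can therefore fix an anchor $u=u(z)$ with $\Delta(u,y)\le1/10$. Put $x=x(z)=z-u$.

Equation~(\ref{facts}) gives $0.81\le D(u)/D(y)\le1.222$ and $|u-y|^2\le0.023D(y)$. By Eq.~(\ref{par}),
\be
D(x)=2D(y)-D(u)-2|u-y|^2\ge0.73D(y).
\ee
Using Eq.~(\ref{cosh}) once more, we conclude that
\be
\label{split}
|x|<\bar\rho,\qquad D(x)\ge D(u)/2,\qquad\Delta(x,u)\le1.
\ee

{\it Weights.} For an exponent $\lambda>0$, to be chosen, set
\be
b_u=\max\left(D(u),2D_*\right)^{\lambda/2},\qquad W(z)=D(z/2)^{-\lambda}\quad(|z|<2\bar\rho).
\ee
Then $W$ increases with $|z|$, and $D(u)^{\lambda/2}\le b_u\le2^\lambda D(u)^{\lambda/2}$. Let $u'\ne u$ be an anchor of the same color as $u$. Equations~(\ref{cosh}) and (\ref{split}) and the triangle inequality give
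\be
\frac{b_{u'}W(x+u')}{b_uW(z)}\le\left[\frac{2\cosh\Delta(x,u)}{\cosh\Delta(x,u')}\right]^\lambda\le e^{-\lambda[\Delta(u,u')-3]},
\ee
where we used $4e\cosh1<e^3$. We fix $\lambda$, depending only on $d$, so that $\sum_{i\ge4}K_1^de^{d(i+1)-\lambda(i-3)}\le1/2$. Summing over all such $u'$, we obtain
\be
\label{dom}
\sum_{u'}\frac{b_{u'}}{b_u}W(x+u')\le\frac12W(z).
\ee

Every such $x+u'$ has length at most $2\rho$. Indeed, if $D(u)\le2D_*$, then $b_u\le b_{u'}$, and Eq.~(\ref{dom}) gives $|x+u'|<|z|$. If $D(u)>2D_*$, then Eq.~(\ref{split}) gives $|x|<\rho$, while $|u'|\le\rho$.

{\it The products.} Tile $\Z^d$ by translates of $Q$. The corresponding solid cubes have side at least $\rho/\sqrt d$, and those that meet $|x|\le\bar\rho$ lie in $|x|\le4\rho$. The unit ball has volume at most $(2\pi e/d)^{d/2}$, so there are at most $17^d$ of them.

Let $j$ run over triples consisting of a color and two of these tiles. There are at most $K^d$ triples. Put $p_j=\sum_ub_ue_u$, summed over the anchors of that color in the first tile. Assign to $z$ the triple $j(z)$ formed by the color of $u(z)$, the tile of $u(z)$ and the tile of $x(z)$. Then
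\be
p_{j(z)}\frac{e_{x(z)}}{b_{u(z)}}=e_z+t_z,
\ee
where $t_z$ is a sum of terms $(b_{u'}/b_u)e_{x+u'}$ of the kind in Eq.~(\ref{dom}).

The linear map $\mathcal T:\sum_ze_zX_z\mapsto\sum_zt_zX_z$ preserves the operators of range at most $2\rho$. By Eq.~(\ref{dom}), it has norm at most $1/2$ for the norm $\sum_zW(z)\|X_z\|$. Define
\be
X=(1+\mathcal T)^{-1}Z,\qquad q_j=\sum_{z:\,j(z)=j}\frac{e_{x(z)}X_z}{b_{u(z)}}.
\ee
Then $\sum_jp_jq_j=X+\mathcal TX=Z$. For $|z|\le2\rho$ we have $\bar\rho^{-2\lambda}\le W(z)\le1$, and $1\le b_u\le(2\bar\rho^2)^{\lambda/2}$. Hence $\sum_j\|q_j\|_1\le2\bar\rho^{2\lambda}\|Z\|_1$ and $\|p_j\|_1\le\rho^C$. This proves Lemma~\ref{div}.

\section{Passing from products to squares}
\label{appB}

We now prove Lemma~\ref{sos}. We may assume $Z\ne0$. In Lemma~\ref{div}, drop the zero terms and rescale so that $\|p_j\|_1=\|q_j\|_1$. Put $\eta_0=\sum_j\|p_j\|_1\|q_j\|_1$ and $G_j=(p_j^\dg+q_j)/\sqrt2$. As $Z$ is Hermitian,
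\be
\label{first}
\sum_jG_j^\dg G_j=Z+Z',\qquad Z'=\frac12\sum_j\left(p_jp_j^\dg+q_j^\dg q_j\right).
\ee
The Hermitian remainder $Z'$ has its hops in the small cube $Q-Q$, and $\|Z'\|_1\le\eta_0$. We cancel it with $2^d$ more squares.

For each $z\in Q-Q$ choose a corner $v(z)\in\{0,\ell\}^d$ with $z+v(z)\in Q$. For Hermitian $X$ with hops in $Q-Q$, put
\be
X^{(v)}=\sum_{z:\,v(z)=v}e_{z+v}X_z,\qquad G'_v=e_v+\tfrac12X^{(v)}.
\ee
Each $G'_v$ has its hops in $Q$, so its range is at most $\rho$. Moreover,
\be
\sum_vG_v'^\dg G'_v=2^d+X+\mathcal N(X),\qquad\mathcal N(X)=\frac14\sum_vX^{(v)\dg}X^{(v)}.
\ee
The operator $\mathcal N(X)$ is again Hermitian with hops in $Q-Q$. On the ball $\|X\|_1\le1$ we have $\|\mathcal N(X)\|_1\le1/4$, and $\mathcal N$ has Lipschitz constant $1/2$. So $X\mapsto-Z'/(2\eta_0)-\mathcal N(X)$ is a contraction of this ball. At its fixed point,
\be
2\eta_0\sum_vG_v'^\dg G'_v=2^{d+1}\eta_0-Z'.
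\ee
Adding Eq.~(\ref{first}) proves the lemma with $\eta=2^{d+1}\eta_0$, after padding with zeros to a fixed number of squares. Every step preserves homogeneity.

\section{The momentum window}
\label{appC}

Let $\Xi$ be a real random variable with density proportional to $[\sin(10\kappa)/(10\kappa)]^{2m}$. The Fourier transform of this density is supported in $[-20m,20m]$. Using $\sin s/s\ge1-s^2/6$ for $|s|\le m^{-1/2}$, we find
\be
{\rm Prob}\left(|\Xi|\ge\frac\pi{10}\right)\le\frac{2\pi^{1-2m}/(2m-1)}{4/(3\sqrt m)}\le\frac{3\pi}2\pi^{-2m}\le\delta.
\ee
Define $\phi_1(\kappa)={\rm Prob}(|\kappa-\Xi|\le3\pi/5)$. This even function is the convolution of the density with an indicator function, so it has the same bound on its Fourier support. Both $\phi_1$ and $\phi_1'$ are $O(\kappa^{-2})$.

The intervals of half-width $3\pi/5$ about the points $\kappa+2\pi l$ are disjoint. Hence $P(\kappa)=\sum_l\phi_1(\kappa+2\pi l)\le1$. For $|\kappa|\le\pi$ the intervals with $l\ne0$ miss $(-\pi/10,\pi/10)$, so $P-\phi_1\le\delta$. For $|\kappa|\le\pi/2$ the interval with $l=0$ contains $(-\pi/10,\pi/10)$, so $\phi_1\ge1-\delta$. Taking products over the coordinates gives Eq.~(\ref{win}). Finally, $\phi_1'(2\pi l)=0$, because the density vanishes at $2\pi l\pm3\pi/5$.

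\section{The walk in an external field}
\label{appD}

We return to lattice units and take $n=a^{-1/2}$ and $m=\lceil a^{-1/4}\rceil$. We write $\simeq$ for equality in operator norm up to $O(a^s)$ for every $s$. Thus $\delta\simeq0$. The lattice space is identified with the image of $\Pi_1$.

Let $E$ be a forward or backward propagator of Eq.~(\ref{pde}) within $[0,T]$. It is unitary and, by the usual energy estimate, propagates with speed at most $1$. For fixed $b<b'$ we claim that
\be
\label{leak}
(1-\Pi_{b'})E\,\Pi_b\simeq0.
\ee
Conjugating $E$ by the translation through $y$ lattice units replaces $V(x,t)$ by $V(x+ay,t)$. By the Dyson series, the result is norm-smooth in $y$, with derivatives of order $s$ bounded by $O(a^s)$. Average it over $y$ against a Schwartz function whose Fourier transform equals $1$ near zero and is supported in the cube of half-width $(b'-b)\pi$. By Taylor's formula the average is $\simeq E$. It also maps the image of $\Pi_b$ into that of $\Pi_{b'}$. This proves Eq.~(\ref{leak}).

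Let $\tilde\phi$ be the window of Appendix~\ref{appC} with $9\pi/10$ in place of $3\pi/5$. Let $S$ and $\tilde S$ map lattice states to $L^2(\mathbb R^d)$ by multiplying their periodic Fourier transforms by $\phi$ and $\tilde\phi$. Both are contractions, and both send a site to a function supported in the cube of half-side $20m$ about it. The tail bound on $\Xi$ gives
\begin{gather}
S\simeq\Pi_{0.7}S,\qquad S^\dg S\simeq w^2,\nonumber\\
S\Pi_{0.5}\simeq S^\dg\Pi_{0.5}\simeq\Pi_{0.5},\qquad\tilde S\Pi_{0.8}\simeq\tilde S^\dg\Pi_{0.8}\simeq\Pi_{0.8}.\label{S}
\end{gather}

For a given step, let $E_1$ and $E_2$ propagate from its midpoint to its beginning and to its end. The lattice operators $F_i=\tilde S^\dg E_iS$ have range at most $\rho=n/2+40m\sqrt d+L$. Equations~(\ref{leak}) and (\ref{S}) give
\be
F_i^\dg F_i\simeq w^2,\qquad F_i\Pi_{0.5}\simeq E_i\Pi_{0.5},\qquad F_1^\dg\Pi_{0.3}\simeq E_1^\dg\Pi_{0.3}\simeq\Pi_{0.5}E_1^\dg\Pi_{0.3}.
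\ee
Apply Lemma~\ref{sos} to $Z=w^2-(F_1^\dg F_1+F_2^\dg F_2)/2\simeq0$. Since $\rho$ is polynomial in $1/a$, we have $\eta\simeq0$ and $G_j\simeq0$. Also $g_i\Pi_{0.5}\simeq0$.

Define $Y$ and $U$ by Eqs.~(\ref{Y}) and (\ref{U}), with $F_1$ and $F_2$ in place of $F^\dg$ and $F$. Then $U$ is exactly unitary, with range at most $2(\rho+L)\le(1+Ca^{1/4})n$. Furthermore,
\be
\sqrt2\,Y^\dg J\Pi_{0.3}\simeq\Pi_{0.5}E_1^\dg\Pi_{0.3},\qquad\sqrt2\,Y\Pi_{0.5}\simeq(E_1;-E_2;0;\dots;0)\Pi_{0.5}.
\ee
Hence $UJ\Pi_{0.3}\simeq JE_2E_1^\dg\Pi_{0.3}$, uniformly in the step, and $E_2E_1^\dg$ is the exact propagator of the step.

By Eq.~(\ref{leak}), the exact solution starting from $\Pi_{0.1}\psi(0)$ stays in the image of $\Pi_{0.3}$ up to errors smaller than any power of $a$. There are at most $Ta^{-1/2}$ steps, so by unitarity the accumulated error is also smaller than any power of $a$. The discarded part of the initial state has norm at most $(10a/\pi)^s\|\psi(0)\|_{H^s}$. This proves Theorem~\ref{limit}.

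\begin{thebibliography}{99}
\bibitem{ADZ93} Y. Aharonov, L. Davidovich, and N. Zagury, Phys. Rev. A {\bf 48}, 1687 (1993).
\bibitem{Mey96} D. A. Meyer, J. Stat. Phys. {\bf 85}, 551 (1996).
\bibitem{FH65} R. P. Feynman and A. R. Hibbs, {\it Quantum Mechanics and Path Integrals} (McGraw-Hill, New York, 1965).
\bibitem{SB93} S. Succi and R. Benzi, Physica D {\bf 69}, 327 (1993).
\bibitem{Bia94} I. Bialynicki-Birula, Phys. Rev. D {\bf 49}, 6920 (1994).
\bibitem{Str06} F. W. Strauch, Phys. Rev. A {\bf 73}, 054302 (2006).
\bibitem{CBS10} C. M. Chandrashekar, S. Banerjee, and R. Srikanth, Phys. Rev. A {\bf 81}, 062340 (2010).
\bibitem{LR72} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).
\bibitem{ANF14} P. Arrighi, V. Nesme, and M. Forets, J. Phys. A {\bf 47}, 465302 (2014).
\bibitem{DP14} G. M. D'Ariano and P. Perinotti, Phys. Rev. A {\bf 90}, 062106 (2014).
\bibitem{FS14} T. C. Farrelly and A. J. Short, arXiv:1312.2852.
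\bibitem{Far17} T. Farrelly, arXiv:1708.08897.
\bibitem{GS26} C. Gupta and A. J. Short, arXiv:2601.15885.
\bibitem{KH26} S. F. Kerstan and N. Hegemann, arXiv:2612.37606.
\bibitem{Fri13} T. Fritz, Discrete Math. {\bf 313}, 1289 (2013).
\bibitem{CJWW24} C. Cedzich, A. Joye, A. H. Werner, and R. F. Werner, arXiv:2408.02108.
\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, arXiv:1801.03922.
\bibitem{RWW} D. Ranard, M. Walter, and F. Witteveen, arXiv:2012.00741.
\bibitem{CPSS} M. Charina, M. Putinar, C. Scheiderer, and J. St\"ockler, arXiv:1403.2184.
\bibitem{Rud63} W. Rudin, Illinois J. Math. {\bf 7}, 532 (1963).
\bibitem{Dri04} M. A. Dritschel, Integral Equations Operator Theory {\bf 49}, 11 (2004).
\bibitem{Sze04} M. Szegedy, in {\it Proceedings of the 45th IEEE Symposium on Foundations of Computer Science} (2004), p. 32.
\bibitem{Boa54} R. P. Boas, {\it Entire Functions} (Academic Press, New York, 1954).
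\bibitem{CR80} R. R. Coifman and R. Rochberg, Ast\'erisque {\bf 77}, 11 (1980).
\bibitem{BP22} O. F. Brevig and K.-M. Perfekt, arXiv:2203.04653.
\end{thebibliography}

\end{document}
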